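\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
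\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\oGr}{\overline{\mathrm{Gr}}{}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Positivity and Cluster Monomials in the Coherent Satake Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis and Williams proved that the coherent Satake category of $GL_n$ is a monoidal categorification of a quantum cluster algebra. We give a short proof which uses no $r$-matrices, chiral categories, rigidity or quantum groups.

After a few computations on minuscule convolution varieties, the argument takes place in the Grothendieck ring at $q=1$, where the simple objects form a basis with nonnegative structure constants. We show that such a basis contains all cluster monomials once it satisfies three conditions in a single seed. The part usually played by the degree of an $r$-matrix is taken by the infimum of a logarithmic Poisson bracket over the positive real locus.
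\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gr$ be the affine Grassmannian of $GL_n$. Its coherent Satake category $\cP$ consists of the $GL_n(\cO)\rtimes\Gm$-equivariant perverse coherent sheaves on $\Gr$ \cite{AB10,BFM05}. This abelian category has finite length and is monoidal under convolution, so its simple objects give a basis of the Grothendieck ring $K$ with nonnegative structure constants. The most accessible simple objects are the sheaves $\cP_{k,\ell}$, which are shifts of the line bundles $\cO(\ell)$ on the closed orbits $\Gr^{\omega_k}$. Cautis and Williams showed that cluster mutation produces further simple objects from these.

\begin{Theorem}[{\cite[Theorem 1.3]{CW19}}]\label{thm:main}
Let $\cA_q=\cA^{loc}_{(L_n,\wt B_n)}$ be the quantum cluster algebra of Section \ref{sec:Q}, with its frozen variables inverted. There is an isomorphism $\cA_q\cong K$ of $\Z[q^{\pm1/2}]$-algebras which sends the initial cluster to $\{[\cP_{k,\ell}]\}_{1\le k\le n,\ \ell\in\{0,1\}}$ and every quantum cluster monomial to the class of a simple object. In particular:
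\begin{enumerate}
\item each quantum cluster variable is the class of a real simple object, that is, one whose square is simple;
\item two such objects from one cluster have a simple convolution, and reversing their order changes it only by a grading shift;
\item the convolution of such an object with its mutation, in either order, is an extension of the two simple objects whose classes are the terms of the exchange relation.
\end{enumerate}
\end{Theorem}

The proof in \cite{CW19} establishes that $\cP$ is rigid and constructs renormalized $r$-matrices from the Beilinson--Drinfeld Grassmannian. It then adapts the mutation theory of \cite{KKKO18} and invokes the cluster structure on quantum unipotent groups \cite{GLS13a}. The purpose of this paper is to prove Theorem \ref{thm:main} without any of these four ingredients.

\subsection*{Positive bases}

Whether an object is simple can be read from its class at $q=1$. We may therefore work with a commutative ring and a basis, and the main step is the following statement about such a pair.

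\begin{Theorem}[cf.\ Theorem \ref{thm:criterion}]\label{thm:introcriterion}
Let $\cA$ be a cluster algebra with a compatible Poisson bracket as in Section \ref{sec:seeds}. Let $\cB$ be a basis with nonnegative structure constants and $\sigma$ a Poisson automorphism permuting $\cB$. Suppose that for one cluster $\{x_i\}$
\begin{enumerate}
\item[(a)] the cluster monomials lie in $\cB$,
\item[(b)] the Laurent expansion of $\sigma(x_i)$ is $x_i^{-1}$ plus higher terms, and
\item[(c)] $1$ occurs when $x_i\,\sigma(x_i)$ is expanded in $\cB$.
\end{enumerate}
Then $\cB$ contains every cluster monomial.
\end{Theorem}

The hypotheses imply that the elements of $\cB$ have distinct lowest terms and distinct highest terms. This forces the monomials of every adjacent cluster into $\cB$. The difficulty is to recover control of the lowest terms after mutating, and for this we use the pairing
\[
\la f,h\ra=\inf\,\{\log f,\log h\},
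\]
the infimum being taken over the positive real locus. If $f$ is a cluster variable, the pairing is the minimum of a linear function on the exponents of $h$. If $h$ is a cluster variable, it is such a minimum on the exponents of $f$. Since it is defined without reference to a cluster, it turns a question about the mutated cluster into one about the original cluster.

\subsection*{Example: $GL_2$}

Write $x_{k,\ell}$ for the class of $\cP_{k,\ell}$ at $q=1$. For $n=2$ we have
\[
x_{1,-1}\,x_{1,1}=x_{1,0}^2+x_{2,0},\qquad \{x_{1,-1},x_{1,1}\}=2x_{1,0}^2+x_{2,0}.
\]
The logarithmic bracket thus ranges over the interval $(1,2)$, so $\la x_{1,-1},x_{1,1}\ra=1$ and $\la x_{1,1},x_{1,-1}\ra=-2$. Multiplied by $-2$, these are the degrees of the two $r$-matrices computed in the introduction of \cite{CW19}.

\subsection*{Inputs}

On the geometric side we quote the basic properties of $\cP$ (Theorem \ref{thm:basic}), the normality of Schubert varieties, the semismallness of convolution, and Kawamata--Viehweg vanishing. On the algebraic side we quote the Laurent phenomenon and the compatibility of mutation with the Poisson bracket. We do not need sign coherence, positivity of cluster variables, or a bar involution. No result of \cite{CW19} enters the proof of Theorem \ref{thm:main}. However, the Koszul resolution in Proposition \ref{prop:gen} and the divisor in Proposition \ref{prop:Q} are taken from the corresponding arguments there.

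\subsection*{Relation to earlier work}

Finkelberg and Fujita \cite{FF21} identified the simple objects with a dual canonical basis, using the ring isomorphism of \cite{CW19} and a deep theorem of Bezrukavnikov. Together with \cite{KKKO18} this is a second route to the simplicity of cluster monomials.

Section \ref{sec:positive} owes its framework to Qin \cite{Qin17,Qin20,Qin24}. Pointed and copointed elements, the products $\Pi_g$ below, the recognition of a cluster monomial from its two extreme terms, and the use of a twist automorphism all come from his work; see also \cite{KK19}. The existence theorem of \cite{Qin20} requires a Kazhdan--Lusztig type triangularity in $q$ and relies on sign coherence. Here positivity and the pairing above replace both. The statement closest to Theorem \ref{thm:introcriterion} is in the recent preprint \cite{PB26}. It gives a categorification criterion for a rigid monoidal category which categorifies the initial cluster monomials, whose duality induces the twist, and whose simple objects are pointed in the initial seed. We have seen only excerpts of that preprint, so we cannot compare proofs, and we claim no priority for a criterion of this shape. In our version rigidity is reduced to condition (c), and pointedness is deduced.

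On cluster monomials our pairing is, up to conventions, the tropical invariant of Cao \cite{Cao23}, and its two descriptions are a form of the reciprocity studied in \cite{GHKK18,CMMM25}. We have not seen it defined as an infimum, which is what makes the reciprocity immediate.

\section{The coherent Satake category}\label{sec:geometry}

This section contains all the sheaf theory we need, apart from two evident symmetries of $\cP$ used in Section \ref{sec:twist}. We find generators of $K$ and then study convolutions of the sheaves $\cP_{k,\ell}$.

\subsection{Definitions and basic properties}

Let $\cO=\C[[t]]$, $L_0=\cO^n$ and $V=L_0/tL_0$. We view $\Gr$ as the reduced ind-scheme of lattices in $\C((t))^n$. For a dominant coweight $\lambda$, let $\Gr^\lambda$ be the $GL_n(\cO)$-orbit of $t^\lambda L_0$ and $d_\lambda$ its dimension. The orbit $\Gr^k:=\Gr^{\omega_k}$ is the Grassmannian of lattices $tL_0\subset L\subset L_0$ with $\dim L_0/L=k$. We write $\cO(1)$ for the determinant line bundle, whose fiber at $L\subset L_0$ is $\det(L_0/L)$.

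Our conventions are those of \cite{CW19}. The group $\Gm$ is the fourfold cover of loop rotation, equivariant shifts are generated by $\{\frac12\}$, and $[\cF\{-1\}]=q[\cF]$. Multiplication by $t$ is equivariant after a shift $\{2\}$, as in $t:L_0/tL_0\to (tL_0/t^2L_0)\{2\}$. On components with odd-dimensional orbits, cohomological degrees lie in $\Z+\frac12$. We put $\la1\ra=[1]\{-1\}$.

\begin{Theorem}[\cite{AB10,BFM05}]\label{thm:basic}
The category $\cP$ has finite length, is the heart of a bounded $t$-structure on the equivariant derived category, and is stable under convolution and under Grothendieck duality $\D$. The cohomology sheaves of an object of $\cP$ in degrees $>-d_\lambda/2$ vanish along $\Gr^\lambda$. A simple object has support some $\oGr^\lambda$, and restricts on $\Gr^\lambda$ to an irreducible equivariant vector bundle in degree $-d_\lambda/2$. Each such bundle arises from exactly one simple object.
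\end{Theorem}

Let $K_1=K/(q^{1/2}-1)K$, and let $\cB\subset K_1$ be the set of images of simple objects. It is a $\Z$-basis with nonnegative structure constants, and its elements correspond to simple objects up to shift. In particular, an object of $\cP$ is simple exactly when its image in $K_1$ lies in $\cB$.

For $0\le k\le n$ and $\ell\in\Z$ define the simple object
\[
\cP_{k,\ell}=\cO_{\Gr^k}(\ell)\,\la\tfrac12k(n-k)\ra\{-k\ell\}.
\]
Write $P_{k,\ell}$ for its class in $K$ and $x_{k,\ell}$ for its class in $K_1$. Then $\cP_{0,\ell}$ is the unit and $\cP_{n,\ell}$ is invertible. We set $P_{n+1,\ell}=0$.

The convolution variety $Y=\Gr^{(k_1,\dots,k_r)}$ parametrizes chains $L_r\subset\dots\subset L_0$ with $tL_{j-1}\subset L_j$ and $\dim L_{j-1}/L_j=k_j$. It is a tower of Grassmannian bundles. Put $\lambda=\sum\omega_{k_j}$. The map $\pi:Y\to\oGr^\lambda$ recording $L_r$ is birational and semismall \cite[Lemma 4.4]{MV07}, and its target is normal \cite{Fal03}. By the definition of convolution,
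\begin{equation}\label{eq:product}
\cP_{k_1,\ell_1}*\dots*\cP_{k_r,\ell_r}\cong R\pi_*\cL\,\la d_\lambda/2\ra\{-\textstyle\sum k_j\ell_j\},
\qquad \cL=\bigotimes_j\det(L_{j-1}/L_j)^{\ell_j}.
\end{equation}
We have $\omega_{\Gr^k}=\cO(-n)\otimes(\det V)^k$, and each $\det(L_j/tL_j)$ is a shift of $\det V$. Hence $\omega_Y\cong\pi^*\cO(-n)$ up to a character. So, up to a character, $\D$ takes \eqref{eq:product} to the same product with each $\ell_j$ replaced by $-n-\ell_j$.

\subsection{Generating the Grothendieck ring}

Let $K_{\le\lambda}$ be the span of the simple objects supported on $\oGr^\lambda$, and $K_{<\lambda}$ the span of those supported on its boundary. The \emph{leading term} of an element of $K_{\le\lambda}$ is the torus character of its fiber at $t^\lambda L_0$, counted positively in degree $-d_\lambda/2$. By Theorem \ref{thm:basic} this identifies $K_{\le\lambda}/K_{<\lambda}$ with
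\[
R_\lambda=\Z[q^{\pm1/2}][w_1^{\pm1},\dots,w_n^{\pm1}]^{W_\lambda},
\]
where $W_\lambda\subset S_n$ is the stabilizer of $\lambda$. The convolution map onto $\oGr^{\lambda+\mu}$ is an isomorphism over the open orbit, and $t$ multiplies weights by $q^2$. So if two classes have leading terms $f\in R_\lambda$ and $f'\in R_\mu$, their product lies in $K_{\le\lambda+\mu}$ and has leading term
\begin{equation}\label{eq:lead}
f(w_1,\dots,w_n)\,f'(q^{2\lambda_1}w_1,\dots,q^{2\lambda_n}w_n).
\end{equation}

\begin{Proposition}\label{prop:gen}
The rings $K$ and $K_1$ have no zero divisors. As a $\Z[q^{\pm1/2}]$-algebra, $K$ is generated by $P_{n,0}^{-1}$ and the $P_{1,\ell}$, $\ell\in\Z$.
\end{Proposition}

\begin{proof}
The first claim follows from \eqref{eq:lead} on ordering coweights lexicographically. Let $K'$ be the subalgebra with the stated generators. For a symmetric Laurent polynomial $f$ in $k$ variables, let $M_k(f)\in K$ be the class of the virtual bundle $f(L_0/L)$ on $\Gr^k$, placed in degree $-\frac12k(n-k)$.

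We show $M_k(f)\in K'$ by induction on $k$, the case $k=1$ being clear. The locus $Z\subset\Gr^{(k-1,1)}$ where $tL_0\subset L_2$ is a $\mathbb P^{k-1}$-bundle over $\Gr^k$. Hence $M_k(f)=\pm\pi_*\big([\cO_Z]\,f(L_0/L_2)\big)$. Now $Z$ is the zero scheme of $t:L_0/L_1\to(L_1/L_2)\{2\}$, and it has the expected codimension $k-1$. The Koszul resolution gives $[\cO_Z]=\prod_{i<k}(1-q^2w_i/w_k)$, where $w_1,\dots,w_{k-1}$ are the Chern roots of $L_0/L_1$ and $w_k=[L_1/L_2]$. Expanding in powers of $w_k$ writes $M_k(f)$ as a combination of products $M_{k-1}(f')P_{1,\ell}$.

It remains to show that $K'\cap K_{\le\lambda}$ surjects onto $R_\lambda$, since induction on $\lambda$ then gives $K'=K$. Multiplying by a power of $P_{n,0}$, we may assume $\lambda=\sum\omega_{k_j}$ with $n=k_1\ge k_2\ge\dots\ge k_r$. By \eqref{eq:lead} the leading term of $M_{k_1}(f_1)\cdots M_{k_r}(f_r)$ is
\[
\prod_j f_j(q^{2j-2}w_1,\dots,q^{2j-2}w_{k_j}).
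\]
These elements span the ring generated by the symmetric Laurent polynomials in the initial segments $w_1,\dots,w_{k_j}$. The $k_j$ are the endpoints of the blocks of $W_\lambda$. The polynomial $\prod(z-w_i)$ over a block is the quotient of the monic polynomials attached to two initial segments, so that ring is $R_\lambda$.
\end{proof}

\subsection{Simple products}

We first record two ways to compute the higher direct images in \eqref{eq:product}.

\begin{Lemma}\label{lem:images}
Let $\pi$ and $\cL$ be as in \eqref{eq:product}.
\begin{enumerate}
\item[(i)] If $\ell_1\ge\dots\ge\ell_r$, then $R^i\pi_*\cL=0$ for all $i>0$.
\item[(ii)] Let $r=2$ and let $L$ lie in an orbit of codimension $2e$ in $\oGr^\lambda$. The scheme $\pi^{-1}(L)$ is a Grassmannian of dimension at most $e$, on which $\cL$ restricts to $\cO(\ell_1-\ell_2)$. The fiber of $R^e\pi_*\cL$ at $L$ is $H^e(\pi^{-1}(L),\cL)$.
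\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For a projective birational map $\pi$ from a smooth variety $Y$ and a $\pi$-nef line bundle $\mathcal N$, one has $R^i\pi_*(\omega_Y\otimes\mathcal N)=0$ for $i>0$ \cite[Corollary 2.68]{KM98}. Up to a pullback along $\pi$, the bundle $\cL\otimes\omega_Y^{-1}$ is $\bigotimes_{j<r}\det(L_0/L_j)^{\ell_j-\ell_{j+1}}$. This is nef because each $L_0/L_j$ is globally generated.

(ii) The fiber is defined by the linear conditions $L+tL_0\subset L_1\subset L_0\cap t^{-1}L$. By semismallness all fibers near $L$ have dimension at most $e$. So $R^e\pi_*$ is right exact near $L$, and it commutes with restriction to the fiber.
\end{proof}

\begin{Proposition}\label{prop:simple}
If $|\ell_i-\ell_j|\le1$ for all $i,j$, the product \eqref{eq:product} is simple. For $|\ell-\ell'|\le1$,
\begin{equation}\label{eq:comm}
P_{k,\ell}P_{k',\ell'}=q^{2(\ell'-\ell)\min(k,k')}P_{k',\ell'}P_{k,\ell}.
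\end{equation}
\end{Proposition}

\begin{proof}
Call the product $\cF$. It is a shifted line bundle on $\Gr^\lambda$, so exactly one of its composition factors has full support. It therefore suffices to show that $\cF$ has no simple quotient or subobject supported on the boundary. Since $\D\cF$ is a product of the same kind, we need only treat quotients.

Suppose $\cF\to\cS$ is a simple quotient with support $\oGr^\mu$ of codimension $2e>0$. The kernel is perverse, so the map is surjective on cohomology sheaves in degree $-d_\mu/2$ along $\Gr^\mu$. Hence $R^e\pi_*\cL$ is nonzero along $\Gr^\mu$.

For $r=2$ this contradicts Lemma \ref{lem:images}(ii). Indeed, if $e>0$ and $j\ge-1$, then $H^e(\cO(j))=0$ on a Grassmannian of dimension at most $e$, by Serre duality. So both sides of \eqref{eq:comm} are classes of simple objects. They have the same leading term by \eqref{eq:lead}, so they are equal.

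For general $r$ we may now reorder the factors, at the cost of a shift, so that $\ell_1\ge\dots\ge\ell_r$. Then Lemma \ref{lem:images}(i) gives the contradiction.
\end{proof}

The next lemma is all that we need in place of rigidity.

\begin{Lemma}\label{lem:unit}
The object $\cP_{k,\ell}*\cP_{n-k,\ell+n}$ has a shift of $\cP_{n,\ell+n-k}$ as a quotient.
\end{Lemma}

\begin{proof}
Call the product $\cF$, and ignore equivariant shifts. The fiber of $\pi$ over the point orbit $tL_0$ is $\Gr^k$, of dimension $e=k(n-k)=d_\lambda/2$. On it
\[
\cL=\det(L_0/L_1)^{\ell}\otimes\det(L_1/tL_0)^{\ell+n}=\omega_{\Gr^k}\otimes(\det V)^{\ell+n-k}.
\]
By Lemma \ref{lem:images}(ii), the fiber of $\mathcal H^0(\cF)$ at $tL_0$ is $(\det V)^{\ell+n-k}$. As $\cF$ lies in degrees $\le0$, we obtain a nonzero map from $\cF$ to the simple object $\cP_{n,\ell+n-k}$.
\end{proof}

\subsection{Exchange relations}

\begin{Proposition}\label{prop:Q}
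For $1\le k\le n$ and $\ell\in\Z$,
\begin{equation}\label{eq:Q}
q^{2k}P_{k,\ell+1}P_{k,\ell-1}=P_{k,\ell}^2+q\,P_{k-1,\ell}P_{k+1,\ell}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $D\subset\Gr^{(k,k)}$ be the zero scheme of the determinant of $t:L_0/L_1\to(L_1/L_2)\{2\}$, so
\[
\cO(-D)=\det(L_0/L_1)\otimes\det(L_1/L_2)^{-1}\{-2k\}.
\]
If $k=n$ then $D$ is empty and the claim follows. If $k<n$, then $D$ is a bundle over $\Gr^k$ whose fiber is the zero scheme of a Pl\"ucker coordinate, so $D$ is reduced. Its image is the boundary $\oGr^{\omega_{k-1}+\omega_{k+1}}$ of $\oGr^{2\omega_k}$, which has codimension $2$. By normality, $\pi_*\cO(-D)$ is the ideal sheaf of this boundary:
\[
0\to\pi_*\cO(-D)\to\cO_{\oGr^{2\omega_k}}\to\cO_{\oGr^{\omega_{k-1}+\omega_{k+1}}}\to0.
\]
Tensor with $\cO(\ell)\la k(n-k)\ra\{-2k\ell\}$. By \eqref{eq:product}, Lemma \ref{lem:images}(i) and normality, the three terms become
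\[
\cP_{k,\ell+1}*\cP_{k,\ell-1}\{-2k\},\qquad \cP_{k,\ell}*\cP_{k,\ell},\qquad \cP_{k-1,\ell}*\cP_{k+1,\ell}\la1\ra.
\]
Since $\la1\ra$ acts on $K$ by $-q$, this gives \eqref{eq:Q}.
\end{proof}

\section{Positive bases}\label{sec:positive}

In this section we prove Theorem \ref{thm:introcriterion}. The argument is independent of Section \ref{sec:geometry}, and $\cB$ denotes an abstract basis.

\subsection{Definitions and background}\label{sec:seeds}

Let $I$ be a finite set divided into exchangeable and frozen indices, and let $\{e_i\}$ be the standard basis of $\Z^I$. For $m\in\Z^I$ write $[m]_+$ for its positive part. For us a \emph{seed} $\s$ consists of algebraically independent elements $\{x_i\}_{i\in I}$ and a nondegenerate skew-symmetric integer form $\La$ on $\Z^I$. We require that for each exchangeable $k$ the vector $b_k$ defined by
\begin{equation}\label{eq:compat}
\La(m,b_k)=m_k\qquad\text{for all }m\in\Z^I
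\end{equation}
be integral. The $b_k$ are the columns of the exchange matrix $\wt B$, and $(2\La,\wt B)$ is a compatible pair in the sense of \cite{BZ05}. Note that the $k$th entry of $b_k$ is zero.

The \emph{mutation} $\s'=\mu_k\s$ replaces $x_k$ by
\begin{equation}\label{eq:mut}
x'_k=x^{\gamma}+x^{\gamma+b_k},\qquad\gamma=-e_k+[-b_k]_+.
\end{equation}
Its form $\La'$ is the pullback of $\La$ along $e_k\mapsto\gamma$, or equivalently along $e_k\mapsto\gamma+b_k$. The \emph{cluster monomials} of $\s$ are the $x^m$ with $m_k\ge0$ for all exchangeable $k$; frozen exponents may be negative. The cluster algebra $\cA$ is the ring generated by the cluster monomials of all seeds obtained from $\s$ by mutation. We use three standard facts.
\begin{itemize}
\item Mutation is an involution on seeds and changes $\wt B$ by the usual rule \cite[Section 3]{BZ05}. In particular $b'_k=-b_k$, and $b'_j=b_j$ if $j\ne k$ and the $k$th entry of $b_j$ is zero.
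\item The Poisson bracket $\{x^m,x^{m'}\}=\La(m,m')x^{m+m'}$ is the same for all these seeds \cite{GSV03}.
\item Every element of $\cA$ is a Laurent polynomial over $\Z$ in each of these seeds \cite{FZ02}.
\end{itemize}
The quantum cluster algebra $\cA_q$ over $\Z[q^{\pm1/2}]$ is defined by the same formulas, using monomials with $X^mX^{m'}=q^{\La(m,m')}X^{m+m'}$. It lies in the quantum torus of each of its seeds \cite[Corollary 5.2]{BZ05}, and its cluster monomials specialize at $q^{1/2}=1$ to those of $\cA$.

Given a seed, define a partial order on $\Z^I$ by
\[
m\preceq m'\iff\La(e_i,m)\le\La(e_i,m')\ \text{ for all }i\in I.
\]
By \eqref{eq:compat} we have $b_k\succ0$, and for $a\in\N$ the interval from $g$ to $g+ab_k$ is $\{g,g+b_k,\dots,g+ab_k\}$. A Laurent polynomial is \emph{pointed} with \emph{degree} $g$ if it has the form $x^g+\sum_{m\succ g}c_mx^m$. Reversing the order defines \emph{copointed} and \emph{codegree}. Products of pointed elements are pointed, and their degrees add.

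\begin{Lemma}\label{lem:min}
Let $f=\sum c_jf_j$ be a finite sum, where the $c_j$ are nonzero and the $f_j$ are pointed with distinct degrees $g_j$. If $f$ is pointed with degree $g$, then $g_j\succeq g$ for all $j$, and for one $j$ we have $g_j=g$ and $c_j=1$. The same holds for copointed elements with the order reversed.
\end{Lemma}

\begin{proof}
If $g_j$ is minimal among the degrees, then it is a minimal exponent of $f$ and has coefficient $c_j$.
\end{proof}

In particular, if $f$ and $fh$ are pointed and $h$ is a Laurent polynomial, then $h$ is pointed.

Now fix $\s'=\mu_k\s$, and for $h\in\Z^I$ put
\[
E_h=x^h(1+x^{b_k})^{[-h_k]_+}.
\]
This is pointed with degree $h$. By \eqref{eq:mut}, the $E_h$ are exactly the Laurent monomials of $\s$ or of $\s'$ whose $k$th exponent is nonnegative. This description is symmetric in $\s$ and $\s'$. So in $\s'$, too, $E_h$ has nonnegative coefficients and is pointed, with a degree $h'$, and the map $h\mapsto h'$ is injective.

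\begin{Lemma}[cf.\ {\cite[Lemma 4.1]{BFZ05}}]\label{lem:E}
If $f$ is Laurent in both $\s$ and $\s'$, then for $a>0$ the coefficient of $x_k^{-a}$ in $f$ is divisible by $(1+x^{b_k})^a$. Hence $f$ is an integer combination of the $E_h$.
\end{Lemma}

\begin{proof}
Substitute \eqref{eq:mut} into the expansion of $f$ in $\s'$ and collect powers of $x_k$.
\end{proof}

\subsection{The criterion}

Let $\cB$ be a $\Z$-basis of $\cA$ with nonnegative structure constants. Write $f\le h$ if $h-f\in\N\cB$. Let $\sigma$ be a ring automorphism of $\cA$ which permutes $\cB$ and preserves the Poisson bracket.

\begin{Theorem}\label{thm:criterion}
Suppose that some seed has the following properties.
\begin{enumerate}
\item[(a)] Its cluster monomials lie in $\cB$.
\item[(b)] For all $i\in I$, the element $\sigma(x_i)$ is pointed with degree $-e_i$.
\item[(c)] For all $i\in I$, we have $1\le x_i\,\sigma(x_i)$.
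\end{enumerate}
Then $\cB$ contains all cluster monomials.
\end{Theorem}

If a seed satisfies (a), then every element of $\N\cB$ has nonnegative Laurent coefficients in it. To see this, multiply by a cluster monomial which clears the denominator, as in \cite{HL10}. We prove the theorem by propagating the following property.

\begin{Definition}
A seed is \emph{good} if it satisfies (a) and (b), and the elements of $\cB$ are pointed in it with pairwise distinct degrees.
\end{Definition}

\begin{Lemma}\label{lem:base}
A seed satisfying \textup{(a)}, \textup{(b)} and \textup{(c)} is good.
\end{Lemma}

\begin{proof}
Let $S\in\cB$ and write $S=\sum c_mx^m$ with all $c_m>0$. Choose $z\in\N^I$ with $z+m\in\N^I$ for every exponent $m$. By (c),
\[
S\le\sigma(x^z)\,x^zS=\sum c_m\,\sigma(x^z)\,x^{z+m}.
\]
Each summand lies in $\N\cB$, so $S\le\sigma(x^z)x^{z+m}$ for some exponent $m$ of $S$. The right side is pointed with degree $m$, and its Laurent coefficients bound those of $S$. Since $x^m$ occurs in $S$, it follows that $S$ is pointed with degree $m$.

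If $S'\in\cB$ is a different element of degree $m$, take the same $z$ for both. Then $S+S'\le\sigma(x^z)x^{z+m}$. This is impossible, because $x^m$ has coefficient $1$ on the right.
\end{proof}

\begin{Lemma}\label{lem:reverse}
In a good seed, every $S\in\cB$ is copointed with codegree $-\deg\sigma(S)$. In particular these codegrees are distinct.
\end{Lemma}

\begin{proof}
With the notation of the previous proof, $\sigma(x^z)\sigma(S)=\sum c_m\,\sigma(x^{z+m})$. The left side is pointed, and $\sigma(x^{z+m})$ is pointed with degree $-z-m$. Apply Lemma \ref{lem:min}.
\end{proof}

\subsection{The pairing}

Let $\cX$ be the set of ring homomorphisms $\cA\to\R$ which are positive on $\cB$. The cluster of any seed satisfying (a) identifies $\cX$ with $\R_{>0}^I$. If $f$ and $h$ are ratios of nonzero elements of $\N\cB$, then $\{f,h\}/fh$ is a function on $\cX$, and we set
\[
\la f,h\ra=\inf_{\cX}\frac{\{f,h\}}{fh}.
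\]
Since $\sigma$ permutes $\cX$ and preserves the bracket, $\la\sigma f,\sigma h\ra=\la f,h\ra$.

\begin{Lemma}\label{lem:pairing}
In a seed satisfying \textup{(a)}, let $f=\sum c_mx^m$ with all $c_m>0$. Then for $a\in\Z^I$,
\[
\la x^a,f\ra=\min_m\La(a,m),\qquad\la f,x^a\ra=\min_m\La(m,a).
\]
\end{Lemma}

\begin{proof}
The function $\{x^a,f\}/x^af$ is the average of the numbers $\La(a,m)$ with weights $c_mx^m$. Along the curve $x_i=\epsilon^{\La(a,e_i)}$ it tends to the least of them as $\epsilon\to0^+$. The second formula follows by replacing $a$ with $-a$.
\end{proof}

It follows that $\la x_i,\cdot\,\ra$ is additive on products of such elements $f$, and takes a sum of them to the minimum of its values. If $f$ is pointed with degree $g$, then $\la x_i,f\ra=\La(e_i,g)$.

\subsection{Mutation}

Theorem \ref{thm:criterion} follows from Lemma \ref{lem:base} and the next result.

\begin{Proposition}\label{prop:step}
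If $\s$ is good, then so is $\s'=\mu_k\s$.
\end{Proposition}

\begin{proof}
Unless we say otherwise, degrees and the order $\preceq$ refer to $\s$.

\smallskip
\emph{Step 1: the cluster monomials of $\s'$ lie in $\cB$.} Such a monomial is $E_g$ for some $g$ with $a:=-g_k\ge0$. It has degree $g$ and codegree $g+ab_k$. Expand it in $\cB$. By Lemmas \ref{lem:min} and \ref{lem:reverse}, some $S\in\cB$ in this expansion has degree $g$, and its codegree is $\preceq g+ab_k$. Hence $S=x^gp(x^{b_k})$ for a polynomial $p$ with $p(0)=1$ and $\deg p\le a$. By Lemma \ref{lem:E}, $p(y)$ is divisible by $(1+y)^a$. So $S=E_g$.

\smallskip
\emph{Step 2: two computations of the pairing.} Put $u=x'_k$. By Step 1, Lemma \ref{lem:pairing} applies in both $\s$ and $\s'$. For $g\in\Z^I$ consider
\[
\Pi_g=x^{[g]_+}\,\sigma(x^{[-g]_+})\in\N\cB,
\]
which is pointed with degree $g$. We claim that
\begin{equation}\label{eq:key}
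\la u,E_g\ra=\La(\gamma,g)-[g_k]_+=\la u,\Pi_g\ra.
\end{equation}
For any $m$, equations \eqref{eq:compat} and \eqref{eq:mut} give
\begin{equation}\label{eq:umon}
\la u,x^m\ra=\min\{\La(\gamma,m),\La(\gamma+b_k,m)\}=\La(\gamma,m)-[m_k]_+.
\end{equation}
This is the first equality in \eqref{eq:key} when $g_k\ge0$. When $g_k\le0$, both $u$ and $E_g$ are Laurent monomials of $\s'$, so $\{u,E_g\}/uE_g$ is constant. Comparing lowest terms in $\s$ shows that the constant is $\La(\gamma,g)$.

For the second equality, note that $\sigma^{-1}(u)\in\cB$ has codegree $-\gamma$ by Lemma \ref{lem:reverse}. Hence for all $j\in I$,
\[
\la u,\sigma(x_j)\ra=\la\sigma^{-1}(u),x_j\ra=\La(-\gamma,e_j)=\La(\gamma,-e_j).
\]
Combining this with \eqref{eq:umon} and the additivity of $\la u,\cdot\,\ra$ proves \eqref{eq:key}.

\smallskip
\emph{Step 3: if $S\in\cB$ has degree $g$ in $\s$, it is pointed with degree $g'$ in $\s'$.} Here $g'$ is the degree of $E_g$ in $\s'$. By Lemma \ref{lem:E} we can write $S=\sum c_hE_h$ with all $c_h\ne0$. A large monomial in the $x_j$ with $j\ne k$ turns these $E_h$ into distinct cluster monomials of $\s$ or $\s'$. These lie in $\cB$, so $c_h>0$. By Lemma \ref{lem:min}, $c_g=1$ and every $h$ in the sum satisfies $h\succeq g$. Thus
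\[
\la x_j,E_h\ra\ge\la x_j,E_g\ra\qquad\text{for }j\ne k.
\]
Lemma \ref{lem:min}, applied to the expansion of $\Pi_g$ in $\cB$, shows that $S\le\Pi_g$. So by \eqref{eq:key},
\[
\la u,E_h\ra\ge\la u,S\ra\ge\la u,\Pi_g\ra=\la u,E_g\ra.
\]
Together these inequalities say that $h'\succeq g'$ in the order of $\s'$. Since $h\mapsto h'$ is injective, $S$ is pointed in $\s'$ with degree $g'$, and distinct elements of $\cB$ have distinct degrees there.

\smallskip
\emph{Step 4: $\s'$ satisfies \textup{(b)}.} For $j\ne k$ the element $\sigma(x_j)\in\cB$ has degree $-e_j$, and $E_{-e_j}=x_j^{-1}$. By Step 3 its degree in $\s'$ is $-e_j$. The element $\sigma(u)\in\cB$ has degree $-\gamma-b_k=e_k-[b_k]_+$ by Lemma \ref{lem:reverse}, and
\[
E_{e_k-[b_k]_+}=x_k\,x^{-[b_k]_+}=u^{-1}(1+x^{-b_k}).
\]
Since $b'_k=-b_k$, Step 3 shows that $\sigma(u)$ has degree $-e_k$ in $\s'$.
\end{proof}

\section{Monoidal cluster categorification}\label{sec:proof}

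We now return to $\cP$. We identify $K_1$ with a cluster algebra, check the hypotheses of Theorem \ref{thm:criterion}, and then restore the parameter $q$.

\subsection{The $Q$-system}\label{sec:Q}

Let $I=\{1,\dots,n\}\times\{0,1\}$, with frozen indices $(n,0)$ and $(n,1)$, and let
\[
\La_n(e_{k,\ell},e_{k',\ell'})=(\ell'-\ell)\min(k,k').
\]
This form is nondegenerate. With the convention $e_{0,\ell}=0$, equation \eqref{eq:compat} holds for
\[
b_{k,0}=2e_{k,1}-e_{k-1,1}-e_{k+1,1},\qquad b_{k,1}=-2e_{k,0}+e_{k-1,0}+e_{k+1,0}\qquad(0<k<n).
\]
These are the columns of the matrix $\wt B_n$ of \cite{CW19}, and the coefficient matrix there is $L_n=2\La_n$. From now on $\cA_q$ and $\cA$ are the algebras of this seed. Extend the initial cluster of $\cA_q$ to elements $X_{k,\ell}$, $\ell\in\Z$, of its skew field of fractions by the recursion \eqref{eq:Q}, with $X_{0,\ell}=1$ and $X_{n+1,\ell}=0$.

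\begin{Lemma}\label{lem:shift}
For each $\ell$, the elements $\{X_{k,\ell},X_{k,\ell+1}\}_{1\le k\le n}$ form a quantum seed $\s_\ell$ with form $\La_n$, whose quantum cluster algebra is $\cA_q$. At $q=1$ they form a seed whose cluster algebra is $\cA$ and which defines the same Poisson bracket.
\end{Lemma}

\begin{proof}
Suppose we replace the frozen variables of a seed by another basis of the lattice of frozen monomials. This does not change the functionals $m\mapsto m_k$ for exchangeable $k$, so by \eqref{eq:compat} it does not change the vectors $b_k$. The same is true if we multiply exchangeable variables by frozen monomials. By \eqref{eq:mut}, such changes alter each mutated variable only by a frozen monomial. They therefore do not affect the algebra (cf.\ \cite{Fra16}).

Mutate $\s_0$ at all the indices $(k,0)$ with $k<n$. These mutations do not interact, and by \eqref{eq:mut} the one at $(k,0)$ produces an element $X'$ with
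\[
q^{2k}X'X_{k,0}=X_{k,1}^2+qX_{k-1,1}X_{k+1,1}.
\]
So $X'=X_{k,2}$. Next replace the frozen variable $X_{n,0}$ by $X_{n,2}=X^{2e_{n,1}-e_{n,0}}$. The resulting cluster is $\{X_{k,1},X_{k,2}\}$. Its form is that of $\La_n$ in the basis $\{e_{k,1},\,2e_{k,1}-e_{k,0}\}$, which is again $\La_n$. This passes from $\s_0$ to $\s_1$. Mutating at the indices $(k,1)$ passes to $\s_{-1}$ in the same way, and we iterate.
\end{proof}

\subsection{The Grothendieck ring at $q=1$}

\begin{Proposition}\label{prop:K1}
There is an isomorphism $\cA\cong K_1$ sending the specialization of $X_{k,\ell}$ to $x_{k,\ell}$. The initial cluster monomials are sent into $\cB$.
\end{Proposition}

\begin{proof}
Recall that $K_1$ has no zero divisors. By \eqref{eq:Q} and cancellation, an element which commutes with the $x_i$ for $i\in I$ commutes with every $x_{k,\ell}$. By \eqref{eq:comm} this applies to the $x_i$ themselves, and hence then to every $x_{k,\ell}$. So $K_1$ is commutative by Proposition \ref{prop:gen}.

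The initial cluster monomials lie in $\cB$ by Proposition \ref{prop:simple}. The monomial $\prod x_{k,0}^{a_k}x_{k,1}^{a'_k}$ has support $\oGr^\lambda$ and leading term $w^\mu$, where $\lambda=\sum(a_k+a'_k)\omega_k$ and $\mu=\sum a'_k\omega_k$. These monomials are therefore distinct, and the $x_i$ are algebraically independent. Now \eqref{eq:Q}, Lemma \ref{lem:shift} and Proposition \ref{prop:gen} identify $K_1$ with a subring of $\cA$.

We next show that $K_1$ is factorial. At $q=1$, equation \eqref{eq:Q} is the Desnanot--Jacobi identity for Hankel determinants (cf.\ \cite{GSV11}). By induction on $k$,
\[
x_{k,\ell}=\det(x_{1,\,\ell+i+j-k-1})_{1\le i,j\le k}\qquad(1\le k\le n+1).
\]
Thus $R=\Z[x_{1,1-n},\dots,x_{1,n}][x_{n,0}^{-1},x_{n,1}^{-1}]$ contains the initial cluster, and its $2n$ polynomial generators are algebraically independent. In the vanishing determinant $x_{n+1,\ell}$, the corner entries $x_{1,\ell\pm n}$ have cofactors $x_{n,\ell\mp1}$. These are Laurent monomials in $x_{n,0}$ and $x_{n,1}$, hence units of $R$. Solving for the corner entries shows inductively that every $x_{1,\ell}$ lies in $R$. So $K_1=R$ is factorial.

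We conclude by the argument of \cite{GLS13b}. By Lemma \ref{lem:E}, a Laurent monomial lying in $\cA$ has nonnegative exchangeable exponents. Any factor in $K_1$ of $1$ or of $x_{k,\ell}$ is, up to sign, such a monomial in $\s_\ell$. So the units of $K_1$ are the frozen monomials up to sign, and $x_{k,\ell}$ is irreducible for $0<k<n$. Supports and leading terms show that no two of these irreducibles are associate.

An element $f\in\cA$ is Laurent in both $\s_0$ and $\s_2$. So $uf$ and $u'f$ lie in $K_1$ for some monomials $u$ and $u'$ in the exchangeable variables of $\s_0$ and $\s_2$, respectively. Since $u$ and $u'$ are coprime, $f\in K_1$.
\end{proof}

\subsection{The twist}\label{sec:twist}

\begin{Lemma}\label{lem:sigma}
There is a ring automorphism $\sigma$ of $K_1$ which permutes $\cB$ and satisfies
\[
\sigma(x_{k,\ell})=x_{n-k,\ell+n}\,/\,x_{n,\ell+n-k}.
\]
\end{Lemma}

\begin{proof}
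We compose three automorphisms which permute $\cB$. Tensoring with $\cO(1)$ is a monoidal autoequivalence of $\cP$ by the projection formula. It induces an automorphism $\tau$ with $\tau(x_{k,\ell})=x_{k,\ell+1}$.

The automorphism $g\mapsto(g^T)^{-1}$ of $GL_n$ also induces a monoidal autoequivalence. It sends each lattice to its dual. Up to shift, it therefore takes $\cP_{k,\ell}$ to the line bundle $\det(L/L_0)^{-\ell}$ on the orbit of lattices $L_0\subset L\subset t^{-1}L_0$ with $\dim L/L_0=k$. Convolving this on the left with $\cP_{n,\ell}$ gives a shift of $\cP_{n-k,\ell}$. So the induced automorphism $\iota$ satisfies $\iota(x_{k,\ell})=x_{n-k,\ell}/x_{n,\ell}$.

Finally, $K_1$ is graded by $\pi_0(\Gr)=\Z$, with $x_{k,\ell}$ in degree $k$. The element $\delta=x_{n,1}/x_{n,0}$ has degree $0$ and is the class of an invertible object. Let $\kappa$ multiply the part of degree $d$ by $\delta^{-d}$. Since $x_{n,\ell}=x_{n,0}\delta^\ell$, the composition $\sigma=\kappa\iota\tau^n$ has the stated effect.
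\end{proof}

\begin{Proposition}\label{prop:twist}
For $i\in I$, the element $\sigma(x_i)$ is pointed in $\s_0$ with degree $-e_i$. Moreover, $\sigma$ preserves the Poisson bracket.
\end{Proposition}

\begin{proof}
The degrees of the $x_{k,\ell}$ will obey a discrete wave equation, which we solve by d'Alembert's formula. Choose $\phi:\Z\to\Z^I$ such that the vectors
\[
g_{k,\ell}=\phi(\ell+k)-\phi(\ell-k)
\]
satisfy $g_{k,\ell}=e_{k,\ell}$ for $(k,\ell)\in I$, and $g_{n,\ell}=e_{n,0}+\ell(e_{n,1}-e_{n,0})$ for all $\ell$. Starting from $\phi(0)=\phi(1)=0$, the first condition determines $\phi$ on $[-n,n+1]$ and the second extends it to $\Z$. We then have $x_{n,\ell}=x^{g_{n,\ell}}$ and
\begin{equation}\label{eq:wave}
g_{k,\ell+1}+g_{k,\ell-1}=g_{k-1,\ell}+g_{k+1,\ell}.
\end{equation}

We claim that
\begin{equation}\label{eq:concave}
2g_{k,\ell}\succ g_{k-1,\ell}+g_{k+1,\ell}\qquad\text{for }0<k<n,\ 1\le\ell\le n.
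\end{equation}
The function $\psi(j)=\phi(j-1)-2\phi(j)+\phi(j+1)$ has period $2n$, and the difference of the two sides of \eqref{eq:concave} is $\psi(\ell-k)-\psi(\ell+k)$. For $\ell=0$ and $\ell=1$ this difference is $-b_{k,1}$ and $b_{k,0}$, respectively. Hence
\[
\psi(k)\succ\psi(-k),\qquad\psi(1-k)\succ\psi(1+k)\qquad(0<k<n).
\]
In other words, on the integers of either parity, $\psi$ strictly decreases with the distance from $\frac12$ in the circle $\R/2n\Z$. The points $\ell\pm k$ are exchanged by the reflection of the circle fixing $\ell$. For $1\le\ell\le n$, the open half circle $(\ell-n,\ell)$ contains both $\ell-k$ and $\frac12$. So $\ell-k$ is the nearer of the two points to $\frac12$, which proves \eqref{eq:concave}.

By \eqref{eq:Q}, \eqref{eq:wave}, \eqref{eq:concave} and induction on $\ell$, the element $x_{k,\ell}$ is pointed with degree $g_{k,\ell}$ for $0\le\ell\le n+1$. For $(k,\ell)\in I$, the degree of $\sigma(x_{k,\ell})$ is therefore
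\[
g_{n-k,\ell+n}-g_{n,\ell+n-k}=\phi(\ell-k)-\phi(\ell+k)=-e_{k,\ell}.
\]

The $\sigma(x_i)$ are Laurent monomials in $\s_n$, so $\{\sigma x_i,\sigma x_j\}$ is a constant multiple of $\sigma(x_i)\sigma(x_j)$. Comparing lowest terms, the constant is $\La_n(-e_i,-e_j)=\La_n(e_i,e_j)$. Hence $\sigma$ is Poisson.
\end{proof}

\begin{Theorem}\label{thm:classical}
Every cluster monomial of $\cA=K_1$ lies in $\cB$.
\end{Theorem}

\begin{proof}
Apply Theorem \ref{thm:criterion} to $\s_0$ and $\sigma$. Conditions (a), (b) and (c) follow from Proposition \ref{prop:K1}, Proposition \ref{prop:twist} and Lemma \ref{lem:unit}, respectively.
\end{proof}

\subsection{Quantization}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first embed $K$ in $\cA_q$. Let $\cR\subset K$ be the span of the monomials in the $P_i$, $i\in I$, where frozen exponents may be negative. By \eqref{eq:comm} and Proposition \ref{prop:K1}, $\cR$ is identified with the span of the initial cluster monomials in the quantum torus $\cT$ of $\s_0$.

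Let $\cS$ be a simple object. By the Laurent phenomenon in $K_1=\cA$, there is a monomial $Z\in\cR$ such that $Z[\cS]$ specializes to a sum of initial cluster monomials. Now $Z[\cS]$ is the class of an object of $\cP$, so each of its composition factors is a shift of an initial monomial. Hence $Z[\cS]\in\cR$. It follows that every $f\in K$ satisfies $Zf\in\cR$ for some monomial $Z$. The monomials are normal elements of $\cR$ and are not zero divisors in $K$. So they form a left Ore set in $K$, and localizing gives an embedding $K\subset\cT$ compatible with specialization. By \eqref{eq:Q} we have $P_{k,\ell}=X_{k,\ell}$. Proposition \ref{prop:gen} and Lemma \ref{lem:shift} then give $K\subset\cA_q$.

We now show by induction that the quantum cluster variables of every seed $\s$ are classes of simple objects. This holds for $\s_0$. Suppose it holds for $\s$. Then each quantum cluster monomial of $\s$ is the class of a shifted convolution product, and this product is simple by Theorem \ref{thm:classical}.

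Let $k$ be exchangeable. By Theorem \ref{thm:classical} there is a simple object $\cS$ whose class specializes to $x'_k$. The product $X_k[\cS]$ is the class of an object, and it specializes to $x^{[-b_k]_+}+x^{[b_k]_+}$. So this object has two composition factors, which are shifts of the simple objects with classes $X^{[\pm b_k]_+}$. After shifting $\cS$ we obtain
\[
[\cS]=X^\gamma+q^\beta X^{\gamma+b_k}\qquad\text{for some }\beta\in\tfrac12\Z.
\]
Then $f=[\cS]-X'_k=(q^\beta-1)X^{\gamma+b_k}$ lies in $\cA_q$, hence in the quantum torus of $\mu_k\s$. In that torus $X_k$ has two terms, while $X_kf$ has at most one. This forces $f=0$. So $X'_k=[\cS]$, which completes the induction.

Every quantum cluster monomial is therefore the class of a simple object. In particular $\cA_q\subset K$, so $\cA_q=K$. Statements (1) and (2) follow because a simple object is determined by its class. Each of $X_kX'_k$ and $X'_kX_k$ is, by the exchange relation, a sum of two classes of simple objects. The corresponding convolutions thus have length two with those composition factors, which is (3).
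\end{proof}

\begin{Remark}
Theorem \ref{thm:main}(3), like its original in \cite{CW19}, does not say which factor is the subobject. This extra information follows quickly if one also grants the rigidity of $\cP$ proved there. Lemma \ref{lem:unit} then shows that the left dual $\cF\mapsto\cF^L$ induces $\sigma^{-1}$ on $K_1$. Let $\cF_k$ and $\cF'_k$ have classes $X_k$ and $X'_k$. If the factor corresponding to $x^{[-b_k]_+}$ were a subobject of $\cF_k*\cF'_k$, adjunction would give $x'_k\le\sigma^{-1}(x_k)\,x^{[-b_k]_+}$. But the right side has codegree $\gamma$ by Lemma \ref{lem:reverse}, while $x'_k$ has the exponent $\gamma+b_k\succ\gamma$. So the extension is nonsplit, and its subobject corresponds to $x^{[b_k]_+}$.
\end{Remark}

\begin{thebibliography}{CMMM25}

\bibitem[AB10]{AB10} D.~Arinkin and R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010), 3--29.

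\bibitem[BFM05]{BFM05} R.~Bezrukavnikov, M.~Finkelberg, and I.~Mirkovi\'c, \emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices}, Compos. Math. \textbf{141} (2005), 746--768.

\bibitem[BFZ05]{BFZ05} A.~Berenstein, S.~Fomin, and A.~Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem[BZ05]{BZ05} A.~Berenstein and A.~Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005), 405--455.

\bibitem[Cao23]{Cao23} P.~Cao, \emph{F-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem[CMMM25]{CMMM25} M.-W.~Cheung, T.~Magee, T.~Mandel, and G.~Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem[CW19]{CW19} S.~Cautis and H.~Williams, \emph{Cluster theory of the coherent Satake category}, J. Amer. Math. Soc. \textbf{32} (2019), 709--778, arXiv:1801.08111.

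\bibitem[Fal03]{Fal03} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003), 41--68.

\bibitem[FF21]{FF21} M.~Finkelberg and R.~Fujita, \emph{Coherent IC-sheaves on type $A_n$ affine Grassmannians and dual canonical basis of affine type $A_1$}, Represent. Theory \textbf{25} (2021), 67--89, arXiv:1901.05994.

\bibitem[Fra16]{Fra16} C.~Fraser, \emph{Quasi-homomorphisms of cluster algebras}, Adv. in Appl. Math. \textbf{81} (2016), 40--77.

\bibitem[FZ02]{FZ02} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[GHKK18]{GHKK18} M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem[GLS13a]{GLS13a} C.~Gei\ss, B.~Leclerc, and J.~Schr\"oer, \emph{Cluster structures on quantum coordinate rings}, Selecta Math. \textbf{19} (2013), 337--397.

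\bibitem[GLS13b]{GLS13b} C.~Gei\ss, B.~Leclerc, and J.~Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. \textbf{18} (2013), 249--274.

\bibitem[GSV03]{GSV03} M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. \textbf{3} (2003), 899--934.

\bibitem[GSV11]{GSV11} M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, \emph{Generalized B\"acklund--Darboux transformations for Coxeter--Toda flows from a cluster algebra perspective}, Acta Math. \textbf{206} (2011), 245--310.

\bibitem[HL10]{HL10} D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010), 265--341.

\bibitem[KK19]{KK19} M.~Kashiwara and M.~Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. \textbf{155} (2019), 2263--2295.

\bibitem[KKKO18]{KKKO18} S.-J.~Kang, M.~Kashiwara, M.~Kim, and S.-j.~Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 349--426.

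\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MV07]{MV07} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[PB26]{PB26} \emph{Pointed bases for infinite rank cluster algebras and monoidal categorifications}, preprint, arXiv:2612.22945.

\bibitem[Qin17]{Qin17} F.~Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. \textbf{166} (2017), 2337--2442.

\bibitem[Qin20]{Qin20} F.~Qin, \emph{Dual canonical bases and quantum cluster algebras}, arXiv:2003.13674.

\bibitem[Qin24]{Qin24} F.~Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. \textbf{26} (2024), 1255--1312.

\end{thebibliography}

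\end{document}
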